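# A short proof, and a correction, of the Broadhurst–Nemes theorem on 't Hooft's resurgent problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal truncation of the asymptotic series of $\sum\sqrt n\,z^n$ on the negative axis produces polynomials $P_k(x)$. Broadhurst and Nemes found that these approach sinusoids as $k\to\infty$, and identified the amplitude and phase. We give a short, self-contained proof by integrating round one fixed rectangle. The proof also shows that their error term is too small by a factor $\sqrt k$, because a second sinusoid is missing. With that term restored, their error bound holds in the full stated range.

## 1. Introduction

All powers are principal, and $\mathrm{PV}$ denotes a Cauchy principal value.

The series $G(z)=\sum_{n\ge1}\sqrt n\,z^n$, considered by 't Hooft [7], continues holomorphically to $\mathbb C\setminus[1,\infty)$. On the negative axis the classical formula for the continuation ([4], [8, Eq. (13.1)]) reads
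$$
G(-e^{-v})=\frac{\sqrt\pi}{2}\sum_{m\in\mathbb Z,\ m\text{ odd}}(v+m\pi i)^{-3/2}\qquad(v\in\mathbb R).\tag{1}
$$
We assume nothing else about $G$.

For $u>0$ put $N=\lfloor u/2\rfloor$ and $x=u/2-N$, and let $\eta(s)=(1-2^{1-s})\zeta(s)$. Following Broadhurst and Nemes [3], define $S(u)$ by
$$
G(-e^u)=-\frac{2}{\pi\sqrt u}\Bigg[\sum_{n=0}^{N}\eta(2n)\Gamma(2n+\tfrac12)u^{-2n}+\sqrt{2\pi}\,e^{-u}S(u)\Bigg].\tag{2}
$$
The polynomials $P_k$ are the coefficients in the asymptotic expansion
$$
S(u)\sim\sum_{k\ge0}P_k(x)u^{-k}\qquad(u\to+\infty).
$$
We prove in Section 4 that this expansion exists. It determines the $P_k$ uniquely, as one sees by fixing $x$ and letting $N\to\infty$.

Put
$$
R=(4+\pi^2)^{-1/4},\qquad C=\frac\pi2-\frac12\arctan\frac\pi2,
$$
so that $Re^{iC}=\big(-1/(2+\pi i)\big)^{1/2}=(-2-\pi i)^{-1/2}$. For real $x$, define $\varepsilon_k(x)$ by
$$
P_k(x)=\frac{R^{2k+1}\,\Gamma(k+\frac12)}{\sqrt{2\pi}}\Big(\sin\big((2k+1)C-2\pi x\big)+\varepsilon_k(x)\Big).
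$$

### The known result

Theorem 1 of [3] states that, uniformly for bounded real $x$,
$$
\varepsilon_k(x)=O\big(k^{-1/2}(2\pi R^2)^{-k}\big).\tag{3}
$$
Here $2\pi R^2=1.687\ldots$. The argument in [3] is the only one I know of.

That argument first derives a contour integral for $P_k$ from an expansion of Fermi–Dirac integrals [5] and the asymptotics of terminant functions. It then moves the contour onto steepest descent curves, displaces the poles by an auxiliary parameter, and passes to a double integral. This is expressed through terminants of complex order, and the parameter is removed. These steps cover $x<5/4$. Other $x$ require a difference equation and a separate saddle point analysis.

### What is new

**Theorem.** *Let $\theta_k=(2k+1)\pi/4-4\pi x$. As $k\to\infty$, uniformly for bounded real $x$,*
$$
\varepsilon_k(x)=\frac{\cos\theta_k}{2\,(2\pi R^2)^{k+1/2}}+O\big(k^{-1/2}(2\pi R^2)^{-k}\big).\tag{4}
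$$

This proves the sinusoidal law of [3], with the same constants, the same exponential rate and the same uniformity.

It also shows that **(3), as printed, is false for every real $x$**. Indeed $\cos^2\theta_k+\cos^2\theta_{k+1}=1$, so $|\cos\theta_k|\ge1/\sqrt2$ for at least one of any two consecutive $k$. With one sinusoid, the sharp bound is therefore $\varepsilon_k(x)=O((2\pi R^2)^{-k})$. To reach the accuracy claimed in (3), one must include the second sinusoid, as (4) does.

The proof uses the residue theorem, Euler's beta and gamma integrals, and Stirling's formula. It needs no terminants, steepest descent curves, auxiliary parameter or double integrals, and it treats all bounded $x$ at once. It also gives the complete expansion of the remainder, which [3] leaves to the reader (Section 5).

**Credit.** The residue formula (12) for $P_k$ is due to [3], as is the observation that $C$ and $R$ come from the poles at $\pm\pi i$. Both are proved afresh here. The substitution $w^2=e^t-t-1$ is the classical one for Stirling's series (see [6]). Boyd [2] used its behaviour under $t\mapsto t+2\pi i$ to study the Stirling coefficients. The simplification here is to integrate along the straight lines $\operatorname{Im}t=\pm2\pi$, directly through the poles, where the integral reduces to beta integrals.

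## 2. Two elementary lemmas

From now on $x$ ranges over a bounded real interval, and all $O$-estimates are uniform in $x$. Put
$$
\phi(t)=e^t-t-1,\qquad f(t)=\frac{e^{(5/2-2x)t}}{1-e^{2t}}.
$$
Let $a<0<b$ be the two real solutions of $\phi(t)=16$, and let $Q$ be the rectangle
$$
a\le\operatorname{Re}t\le b,\qquad|\operatorname{Im}t|\le2\pi .
$$

**Lemma 1.**

1. *Near $Q$ there is a holomorphic function $w$ with $w^2=\phi$ and $w'(0)=1/\sqrt2$. It vanishes only at $0$ and is real on $[a,b]$.*
2. *On the segment $(0,2\pi i]$ and on the top side of $Q$, we have $w=-\phi^{1/2}$.*
3. *On the vertical sides of $Q$, we have $|\phi|>7$.*

*Proof.* Write $t=\sigma+i\tau$.

(1) The entire function $\phi(t)/t^2=\int_0^1(1-r)e^{rt}\,dr$ is positive for $\tau=0$, and has positive imaginary part for $0<\tau\le\pi$. For $\pi\le\tau\le2\pi$ we have $\operatorname{Im}\phi=e^\sigma\sin\tau-\tau<0$. By conjugation, $\phi(t)/t^2$ has no zero in $Q$. Take its holomorphic square root that is positive at $0$, and multiply by $t$.

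(2) On this connected set $\operatorname{Im}\phi<0$, so $w/\phi^{1/2}$ is a constant sign. The sign is $-1$, because $\operatorname{Im}\phi^{1/2}<0$ while $w(i\tau)\sim i\tau/\sqrt2$ as $\tau\downarrow0$.

(3) We have $|\phi(t)|\ge\big|e^\sigma-|1+\sigma|\big|-2\pi$. The right side is $16-2\pi$ at $\sigma=b$, and $16-2e^a-2\pi$ at $\sigma=a$. Both exceed $7$. ∎

Define
$$
c_k=c_k(x)=\operatorname*{Res}_{t=0}\frac{f(t)}{w(t)^{2k+1}}.
$$
This is a polynomial in $x$, since only finitely many Taylor coefficients of $e^{-2xt}$ contribute.

**Lemma 2.** *There is a continuous function $\beta$ on $[0,16]$, depending on $x$, such that*
$$
\beta(y)=\sum_{j<J}c_jy^j+O(y^J)\qquad\text{for each fixed }J,\tag{5}
$$
*and, for every smooth function $\Psi$ on $[0,16]$,*
$$
\mathrm{PV}\!\int_a^bf(t)\,\Psi(\phi(t))\,dt=\int_0^{16}\beta(y)\,\Psi(y)\,\frac{dy}{\sqrt y}.\tag{6}
$$

*Proof.* On $[a,b]$ we have $w'=\phi'/(2w)>0$, so $w$ has an analytic inverse $t(w)$ on $[-4,4]$. Put $g(w)=f(t(w))\,t'(w)$. Then $wg(w)$ is analytic jointly in $w$ and $x$.

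Residues are invariant under a change of variable, so the coefficient of $w^{2j}$ in the Laurent series of $g$ is $c_j$. Define $\beta(w^2)=\frac12\big(g(w)+g(-w)\big)$. The simple pole cancels, and Taylor's theorem gives (5).

A smooth change of variable preserves the principal value at a simple pole. Hence the left side of (6) is
$$
\mathrm{PV}\!\int_{-4}^4g(w)\Psi(w^2)\,dw=2\int_0^4\beta(w^2)\Psi(w^2)\,dw .
$$
Now put $y=w^2$. ∎

## 3. The rectangle

We prove that
$$
c_k=R^{2k+1}\sin\big((2k+1)C-2\pi x\big)+\frac{\cos\theta_k}{2(2\pi)^{k+1/2}}+O\big(k^{-1/2}(2\pi)^{-k}\big).\tag{7}
$$

Let $F=f\,w^{-2k-1}$, and note that $F(\bar t)=\overline{F(t)}$. Apart from $0$, the poles of $F$ in $Q$ are the simple poles $\pm\pi i$ and $\pm2\pi i$.

**The residues.** The residue of $f$ at $\pi i$ is $-\frac i2e^{-2\pi ix}$, and Lemma 1(2) gives $1/w(\pi i)=-Re^{iC}$. Therefore
$$
\operatorname*{Res}_{\pi i}F=\tfrac i2R^{2k+1}e^{i((2k+1)C-2\pi x)}.
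$$
We also have $f(s+2\pi i)=-e^{-4\pi ix}f(s)$ and $\phi(s+2\pi i)=\phi(s)-2\pi i$. So on the top side of $Q$, Lemma 1(2) gives
$$
F(s+2\pi i)=e^{-4\pi ix}f(s)\,\big(\phi(s)-2\pi i\big)^{-k-1/2}.\tag{8}
$$
Since $f$ has residue $-\frac12$ at $0$, it follows that
$$
\operatorname*{Res}_{2\pi i}F=-\tfrac12(2\pi)^{-k-1/2}e^{i\theta_k}.
$$

**The sides.** By (8) and (6), the principal value integral of $F$ along the top side, from left to right, is $e^{-4\pi ix}I_k$, where
$$
I_k=\int_0^{16}\frac{\beta(y)}{(y-2\pi i)^{k+1/2}}\,\frac{dy}{\sqrt y}.
$$
The bottom side, from left to right, gives the complex conjugate. The vertical sides give $O(7^{-k})$, by Lemma 1(3).

Now apply the residue theorem to $Q$. The simple poles $\pm2\pi i$ lie on the boundary, so each counts with weight $\frac12$:
$$
c_k+2\operatorname{Re}\operatorname*{Res}_{\pi i}F+\operatorname{Re}\operatorname*{Res}_{2\pi i}F=-\frac1\pi\operatorname{Im}\big(e^{-4\pi ix}I_k\big)+O(7^{-k}).
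$$
That is,
$$
c_k=R^{2k+1}\sin\big((2k+1)C-2\pi x\big)+\frac{\cos\theta_k}{2(2\pi)^{k+1/2}}-\frac1\pi\operatorname{Im}\big(e^{-4\pi ix}I_k\big)+O(7^{-k}).\tag{9}
$$

**The integral $I_k$.** Fix $J\ge1$, let $k\ge J$, and insert (5) into $I_k$. There is a constant $\delta>0$ such that
$$
|y-2\pi i|=2\pi\big(1+y^2/(4\pi^2)\big)^{1/2}\ge2\pi e^{\delta y^2}\qquad(0\le y\le16).
$$
So the remainder in (5) contributes at most a constant times
$$
(2\pi)^{-k}\int_0^\infty y^{J-1/2}e^{-k\delta y^2}\,dy=O\big(k^{-J/2-1/4}(2\pi)^{-k}\big).
$$

In each of the other terms, extend the integral to $(0,\infty)$, at a cost of $O(16^{-k})$. Then use Euler's beta integral
$$
\int_0^\infty\frac{y^{j-1/2}\,dy}{(y+z)^{k+1/2}}=\frac{\Gamma(j+\frac12)\Gamma(k-j)}{\Gamma(k+\frac12)}\,z^{j-k}.\tag{10}
$$
This holds for $z>0$ by scaling, and hence for $z\notin(-\infty,0]$ by analytic continuation. We obtain
$$
I_k=\sum_{j<J}c_j\,\frac{\Gamma(j+\frac12)\Gamma(k-j)}{\Gamma(k+\frac12)}\,(-2\pi i)^{j-k}+O\big(k^{-J/2-1/4}(2\pi)^{-k}\big).\tag{11}
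$$

Take $J=1$. Since $\Gamma(k)/\Gamma(k+\frac12)\sim k^{-1/2}$, we get $I_k=O(k^{-1/2}(2\pi)^{-k})$. With (9), this proves (7).

## 4. Identification of the polynomials

The Theorem follows from (7) once we show that the expansion of $S(u)$ exists and has coefficients
$$
P_k(x)=\frac{\Gamma(k+\frac12)}{\sqrt{2\pi}}\,c_k(x).\tag{12}
$$
We derive this directly from (1). In this section $x=u/2-N\in[0,1)$.

**Step 1: a dispersion relation.** Put
$$
h(v)=-G(-e^{-v}),\qquad Z(v)=-\sqrt\pi\sum_{m=1,3,5,\dots}(v+m\pi i)^{-3/2}.
$$
The function $Z$ is holomorphic and bounded on the closed upper half-plane. For real $v$, (1) says that $\operatorname{Re}Z(v)=h(v)$. Also $Z(-v)=i\overline{Z(v)}$, term by term, so $\operatorname{Im}Z(v)=h(-v)$. (This is a form of Jonquière's inversion formula.)

Integrate $Z(us)\,s^{-1/2}/(1-s^2)$ round the first quadrant, with a half residue at $s=1$. The arcs at $0$ and $\infty$ contribute nothing, so
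$$
\Big(\mathrm{PV}\!\int_0^\infty-\int_0^{i\infty}\Big)Z(us)\frac{s^{-1/2}}{1-s^2}\,ds=-\frac{\pi i}2Z(u).
$$
On the positive imaginary axis, $Z(us)\in e^{-3\pi i/4}\mathbb R$ and $s^{-1/2}ds\in e^{\pi i/4}\mathbb R$. The second integral is therefore purely imaginary. Taking real parts gives
$$
\mathrm{PV}\!\int_0^\infty h(us)\frac{s^{-1/2}}{1-s^2}\,ds=\frac\pi2h(-u)=-\frac\pi2G(-e^u).\tag{13}
$$

**Step 2: the exact remainder.** For $v>0$ we have $h(v)=\sum_{m\ge1}(-1)^{m-1}\sqrt m\,e^{-mv}$. Hence
$$
\int_0^\infty h(us)\,s^{q-1}\,ds=\eta(q-\tfrac12)\,\Gamma(q)\,u^{-q}.
$$
This follows by termwise integration for $\operatorname{Re}q>\frac32$, and by analytic continuation for $\operatorname{Re}q>0$.

In (13), write
$$
\frac1{1-s^2}=\sum_{n=0}^Ns^{2n}+\frac{s^{2N+2}}{1-s^2}.
$$
The finite sum, with $q=2n+\frac12$, produces exactly the sum in (2). What remains is
$$
S(u)=\sqrt{\frac u{2\pi}}\;e^u\;\mathrm{PV}\!\int_0^\infty h(us)\frac{s^{p-1}}{1-s^2}\,ds,\qquad p=2N+\tfrac52=u+\tfrac52-2x.\tag{14}
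$$

**Step 3: replacing $h(v)$ by $e^{-v}$.** In the closed sector $0\le\arg v\le\pi/4$, the point $-e^{-v}$ stays in a compact subset of $\mathbb C\setminus[1,\infty)$. Since $G(z)=z+O(z^2)$, the difference $h(v)-e^{-v}$ is holomorphic and $O(e^{-2\operatorname{Re}v})$ there.

This difference is real for real $v$, so its half-residue term at $s=1$ is purely imaginary. Its contribution to the principal value in (14) is thus the real part of the same integral along the ray $\arg s=\pi/4$. On that ray $|1-s^2|\ge1$. By Stirling's formula, the contribution is
$$
O\big(\Gamma(p)(\sqrt2\,u)^{-p}\big)=O\big(u^{-1/2}e^{-u}2^{-u/2}\big).
$$
In the remaining integral put $s=e^t$. This gives
$$
S(u)=\sqrt{\frac u{2\pi}}\;\mathrm{PV}\!\int_{-\infty}^\infty f(t)\,e^{-u\phi(t)}\,dt+O(2^{-u/2}).
$$

**Step 4: expansion.** Outside $[a,b]$ we have $\phi\ge16$, and the integral of $|f|e^{-\phi}$ over that set is bounded. So that part of the last integral is $O(e^{-16u})$. On $[a,b]$, apply Lemma 2 with $\Psi(y)=e^{-uy}$ and integrate (5) term by term. For every fixed $J$ we get
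$$
S(u)=\sum_{j<J}\frac{\Gamma(j+\frac12)}{\sqrt{2\pi}}\,c_j(x)\,u^{-j}+O(u^{-J}).
$$
This proves (12) for $x\in[0,1)$, and hence as an identity of polynomials. Dividing (7) by $R^{2k+1}$ now gives (4), and the Theorem is proved. ∎

## 5. Complements

Nothing in this section is needed for the Theorem.

### The complete expansion

**Corollary.** *For each fixed $M\ge0$, as $k\to\infty$, uniformly for bounded real $x$,*
$$
\begin{aligned}
P_k(x)={}&\frac{\Gamma(k+\frac12)}{\sqrt{2\pi}}\Bigg[R^{2k+1}\sin\big((2k+1)C-2\pi x\big)+\frac{\cos\theta_k}{2(2\pi)^{k+1/2}}\Bigg]\\
&+\frac1\pi\sum_{j<M}P_j(x)\,\frac{\Gamma(k-j)}{(2\pi)^{k-j}}\,\sin\Big(4\pi x-\frac\pi2(k-j)\Big)+O\bigg(\frac{\Gamma(k-M)}{(2\pi)^k}\bigg).
\end{aligned}
$$

*Proof.* Take $J=2M+1$ in (11). The error term and the terms with $j\ge M$ are all $O(k^{-M-1/2}(2\pi)^{-k})$. Substitute in (9) and use (12). ∎

Thus the early polynomials reappear in the expansion of the late ones, in the manner familiar from Berry and Howls [1].

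As a check, take $M=1$. All the sinusoids have period $1$ in $x$, and (12) gives $P_0(x)=x-\frac23$. Hence
$$
P_k(x+1)-P_k(x)=\frac{2\,\Gamma(k)}{(2\pi)^{k+1}}\Big(\sin\big(4\pi x-\tfrac\pi2k\big)+O(1/k)\Big).
$$
This is Eq. (3.7) of [3], proved there separately in Appendix B. The second sinusoid cancels in this difference, so the difference equation cannot detect it.

### Where the second sinusoid was lost

The missing term is the pair of half residues at $\pm2\pi i$. In [3], the unnumbered identity before Eq. (5.11) contains, in the notation used there, the terminant $T_{z+\alpha}(\beta ze^{-\pi i})$. Eq. (A.8), from which that identity is derived, gives $T_{z+\alpha}(\beta ze^{+\pi i})$ instead. The term with the incorrect argument is then estimated as exponentially small in Eq. (5.14). This appears to be the source of the discrepancy.

The second sinusoid is already visible in the polynomials listed in [3]. At $x=\frac23$, where the $j=0$ term of the Corollary vanishes, they give the following values.

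| $k$ | $1$ | $2$ | $3$ |
|---|---|---|---|
| $2(2\pi R^2)^{k+1/2}\,\varepsilon_k(2/3)$ | $0.91$ | $-0.18$ | $-0.90$ |
| $\cos\theta_k$ | $0.97$ | $-0.26$ | $-0.97$ |
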